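# THE INVARIANT FOLIATIONS OF A BIHAMILTONIAN STRUCTURE

Claude

*Autonomous unpublished manuscript*

**Abstract**

A distribution on a bihamiltonian manifold is called invariant when, at each point, it is preserved by every linear automorphism of the pair of bivectors. We list these distributions and determine which of them are integrable, near each point of a dense open set. The Kronecker and Jordan blocks are arbitrary, and the structure may be real $C^\infty$ or holomorphic. The answer was known for pairs of symplectic forms. In the general case two further obstructions appear, and examples show that both of them occur.

## Introduction

Let $\Lambda,\Lambda_1$ be two Poisson structures on a manifold $M$ all of whose linear combinations are Poisson. At each point the pair splits into Kronecker blocks and Jordan blocks [2, 6]. The splitting is far from unique, so only the subspaces fixed by all automorphisms of the pair have a geometric meaning. A distribution made of such subspaces is called *invariant*. Describing these distributions and deciding their integrability is one of the problems collected by Bolsinov, Izosimov, Konyaev and Oshemkov [1].

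Kozlov [3] solved it when there is no Kronecker block, by means of Turiel's normal forms [7]. In that case there are finitely many invariant distributions, and only certain kernels of powers of the recursion operator fail to be integrable. For degenerate structures, as far as we know, only particular invariant foliations have been studied: the symplectic leaves, which give the webs of [2, 5, 9], and the two axes of [8].

The general case does not reduce to these. Kronecker blocks produce continuous families of invariant subspaces, which are coupled to the Jordan part. Moreover the decomposition into a Kronecker and a symplectic factor requires a condition on the eigenvalues, and may fail in the $C^\infty$ category even under that condition [8].

Our purpose is to solve the problem for every algebraic type. An invariant distribution is described by a subspace of the Jordan part and by some spaces of polynomials. Theorem 5.1 gives a necessary and sufficient condition for its integrability. When the spaces of polynomials do not vary along the distribution, for instance when they are constant, there are exactly three sources of non-integrability (theorem 5.2).

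- The first is Kozlov's.
- The second comes from eigenvalues that vary in the Kronecker directions only.
- The third belongs to the Kronecker part. It is absent from all structures of a given type if and only if, on each string of consecutive Kronecker indices, the polynomials involved are all the multiples of a single one.

We use no local normal form. Instead we regard $\Lambda-t\Lambda_1$ as a Poisson structure over the ring of polynomials in $t$ and compute brackets in its cokernel.

Section 1 contains the linear algebra and section 2 the bracket formulas. Sections 3 and 4 treat the two families of invariant distributions. The theorems are stated in section 5, and the counter-examples are built in section 6.

## 1. The invariant subspaces of a pair of bivectors

*Throughout, $\mathbb K=\mathbb R$ and everything is $C^\infty$, or $\mathbb K=\mathbb C$ and everything is holomorphic.*

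### 1.1. The model

Let $\Lambda,\Lambda_1$ be bivectors on a vector space $T$, seen as maps $T^*\to T$, and set $\Lambda_t=\Lambda-t\Lambda_1$. Changing the generators of the pencil, we assume that $\Lambda_1$ has maximal rank in it. Let $S_k$ be the space of polynomials of degree $\le k$ in one variable, written $z$ or $t$, with $S_k=0$ for $k<0$.

The Jordan–Kronecker theorem [6] may be stated as follows. One has
$$T=\bigoplus_{i=1}^r(P_i\oplus Q_i)\oplus J,\qquad P_i=S_{k_i},\quad Q_i=S_{k_i-1}^*,$$
where $J$ carries a symplectic form $\omega$ and an $\omega$-self-adjoint endomorphism $R$. Write vectors as $v=(p_i,q_i,w)$. Write covectors as $\alpha=(\phi_i,h_i,u)$, with $\phi_i\in S_{k_i}^*$, $h_i\in S_{k_i-1}$ and $u\in J$, so that
$$\alpha(v)=\sum\phi_i(p_i)+\sum q_i(h_i)+\omega(w,u).$$
Then
$$\Lambda_t\alpha=\big((z-t)h_i,\ -\phi_i((z-t)\,\cdot\,),\ (R-t)u\big).\tag{1}$$
Besides, $J$ is an orthogonal sum of blocks $\mathbb A^2$. Here $\mathbb A$ is the quotient of $\mathbb K[z]$ by a power of an irreducible polynomial, $R$ is multiplication by $z$, and $\omega$ is a linear form on $\mathbb A$ composed with the determinant.

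The $k_i\ge0$ are the *indices*; let $\kappa$ be the set of their values. Following [8], $\mathcal A_2=\bigoplus Q_i$ is the *secondary axis* and $\mathcal A_1=\mathcal A_2\oplus J$ the *primary axis*.

Let $\theta_i\in T^*[t]$ be given by $\theta_i(v)=p_i(t)$. By (1), the $\theta_i$ are a basis of the kernel of $\Lambda_t:T^*[t]\to T[t]$. The image of this map is the kernel of the surjective $\mathbb K[t]$-linear map
$$\pi:T[t]\to\mathcal N=\mathbb K[t]^r\oplus J,\qquad \pi(p_i,q_i,w)=(p_i(t),w),$$
where $t$ acts on $J$ as $R$.

### 1.2. The classification

A subspace of $J$ is *hyperinvariant* if every endomorphism commuting with $R$ preserves it. The superscript $0$ denotes an annihilator.

**Proposition 1.1.** *The invariant subspaces of $T$ are the subspaces*
$$D=\bigoplus_i\big(U_{k_i}\oplus W_{k_i}^0\big)\oplus H,$$
*where $H\subset J$ is hyperinvariant and the spaces $U_k\subset S_k$, $W_k\subset S_{k-1}$, $k\in\kappa$, satisfy:*

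*(a) $S_{l-k}U_k\subset U_l$ and $S_{l-k}W_k\subset W_l$ for $k\le l$;*

*(b) $p(R)J\subset H$ for $p\in U_k$, and $h(R)H=0$ for $h\in W_k$;*

*(c) all the $U_k$ vanish or all the $W_k$ vanish.*

**Proof.** Let $D$ be invariant. Multiplying $P_i$ by $\lambda$ and $Q_i$ by $\lambda^{-1}$ is an automorphism, and so is changing the sign of one block of $J$. Hence $D$ is the sum of its intersections with these summands. It is therefore stable under each component of any infinitesimal automorphism.

An endomorphism $F$ is an infinitesimal automorphism when $\alpha'(F\Lambda_t\alpha)$ is symmetric in $\alpha,\alpha'$. By (1) this holds for the following maps, the unlisted components being zero.

- For $\gamma\in S_{k_j-k_i}$: the map $p_i\mapsto\gamma p_i\in P_j$ together with $q_j\mapsto-q_j(\gamma\,\cdot\,)\in Q_i$.
- For $w_0\in J$: the map $p_i\mapsto p_i(R)w_0$ together with $w\mapsto\big(h\mapsto\omega(h(R)w_0,w)\big)\in Q_i$.
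- For $\psi\in S^*_{k_i+k_j-1}$: the sum of $p_i\mapsto\psi(p_i\,\cdot\,)\in Q_j$ and $p_j\mapsto\psi(p_j\,\cdot\,)\in Q_i$, where $i=j$ is allowed.

The first family shows that $D\cap P_i$ and $D\cap Q_i$ only depend on $k_i$, and gives (a). The other two give (b) and (c).

On a block $\mathbb A^2$ the group $SL_2(\mathbb A)$ acts by automorphisms and spans $\operatorname{End}_{\mathbb A}(\mathbb A^2)$. If $F$ maps one block to another and commutes with $R$, then $F$ minus its adjoint is an infinitesimal automorphism. So $H=D\cap J$ is hyperinvariant, as in [3].

Conversely, an automorphism of the pair induces one of the module $\mathcal N$. It preserves the torsion $J$ and the subspace $\pi T=\bigoplus S_{k_i}\oplus J$. So it sends the $i$-th free generator $e_i$ to $\sum\gamma_{ji}e_j+w_i$, with $\gamma_{ji}\in S_{k_j-k_i}$ and $w_i\in J$.

If the $W_k$ vanish, then $D\supset\mathcal A_2=T\cap\operatorname{Ker}\pi$, and $\pi D$ is preserved by (a) and (b). If the $U_k$ vanish, then $D^0$ is the inverse image under $\pi\Lambda_1$ of $\bigoplus W_{k_i}\oplus H^\perp$, which is preserved for the same reason. $\square$

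We write $U=(U_k)$ and $W=(W_k)$. Since $D$ is invariant, they do not depend on the chosen decomposition of $T$.

After complexification $J=\bigoplus J_\mu$, where $\mu$ runs over the eigenvalues of $R$. Fix $\mu$ and set $s=t-\mu$. Then $J_\mu$ is an orthogonal sum $\bigoplus_mJ_{\mu,m}$, where the Jordan blocks of $R$ on $J_{\mu,m}$ have size $m$. The numbers $m$ that occur are the *sizes* of $\mu$, and $n$ denotes the largest one. Considering the maps between these summands gives
$$H_\mu=H\cap J_\mu=\bigoplus_m s^{a_m}J_{\mu,m},\qquad 0\le a_m\le m,$$
where both $a_m$ and $m-a_m$ are non-decreasing in $m$. Put $b_\mu=n-a_n$. The minimal polynomial of $R$ on $H_\mu$ is $s^{b_\mu}$.

For $b\ge1$ consider the form $\omega_b(w,w')=\omega(w,s^{b-1}w')$ on $\operatorname{Ker}s^b\subset J_\mu$. It only depends on the components of $w,w'$ in $J_{\mu,b}/sJ_{\mu,b}$, and it is non-degenerate on that quotient.

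We call $\mu$ *critical for $D$* if $H_\mu=\operatorname{Ker}s^b$ for some size $b$ of $\mu$; then $b=b_\mu$. By the two monotonicity properties, this means that $b_\mu$ is a size and $a_{b_\mu}=0$. Thus, when $b_\mu\ge1$,
$$\mu\text{ is critical}\iff\omega_{b_\mu}\text{ does not vanish on }H_\mu.\tag{2}$$

## 2. Some bracket formulas

Now let $(\Lambda,\Lambda_1)$ be a bihamiltonian structure. A point is *regular* if, around it, the indices are constant and the complex eigenvalues are given by differentiable functions with distinct values and constant Jordan types. By the semicontinuity of ranks, the regular points form a dense open set.

*We work near a regular point. In the real case we complexify the tangent bundle $T$ and allow complex-valued functions, which does not affect involutivity.*

The decomposition of section 1 can be chosen differentiably. Indeed, let $\Lambda_t^{\rm mod}$ be the model (1) built with the eigenvalue functions. The solutions $(F,G)$ of $F\Lambda^{\rm mod}_t=\Lambda_tG$ form a space whose dimension only depends on the indices and the Jordan types. Hence they form a vector bundle. Take a section with $F^*G=I$ at the given point. Then
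$$F^{-1}\Lambda_t(F^*)^{-1}=\Lambda_t^{\rm mod}\Phi,\qquad\Phi=(F^*G)^{-1},$$
and $\Phi$ is close to $I$. Skew-symmetry gives $\Lambda^{\rm mod}_t\Phi=\Phi^*\Lambda^{\rm mod}_t$, so this bivector equals $(\sqrt\Phi)^*\Lambda^{\rm mod}_t\sqrt\Phi$.

Fix such a decomposition. For an invariant distribution, the $U_k$ and $W_k$ are then differentiable maps into Grassmannians, and the $a_m$ are constant.

Sections of $T[t]$ and $T^*[t]$ are differentiated with $t$ held constant. The Jacobi identity for $\Lambda_t$ reads
$$[\Lambda_t\alpha,\Lambda_t\alpha']=\Lambda_t\big(L_{\Lambda_t\alpha}\alpha'-i_{\Lambda_t\alpha'}d\alpha\big).\tag{3}$$
In particular the sections of $\operatorname{Ker}\pi$ are closed under brackets.

Let $K\subset T[t]$ be the common kernel of all the $\theta_j$, and $K_l$ that of the $\theta_j$ with $k_j\le l$.

**Lemma 2.1.** *(a) Every $d\theta_i$ vanishes on $K$.*

*(b) For $v\in\mathcal A_1$ one has $i_vd\theta_i=\sum_j\gamma_{ij}(v)\theta_j$, with $\gamma_{ij}(v)\in S_{k_i-k_j}$.*

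*(c) If $l+1\notin\kappa$ and $k_i\le l$, then $d\theta_i$ vanishes on $K_l$.*

**Proof.** By (3), $d\theta_i$ vanishes on $\operatorname{Im}\Lambda_t$. The characteristic polynomial of $R$ multiplies $K$ into $\operatorname{Im}\Lambda_t$, whence (a).

Let $e_j,e'_j\in P_j$ be the polynomials $1$ and $z^{k_j}$. Then $T[t]$ is generated by $K$ and the $e_j$, and $e'_j-t^{k_j}e_j\in K$. So for $y\in K$
$$d\theta_i(y,e'_j)=t^{k_j}d\theta_i(y,e_j).\tag{4}$$
Taking $y=v$ and $\gamma_{ij}(v)=d\theta_i(v,e_j)$ proves (b).

The module $K_l$ is generated by $K$ and the $e_j$ with $k_j\ge l+2$. In turn $K$ is generated by elements of degree $\le1$ in $t$, namely those of $\mathcal A_1$ and the $(z-t)z^a$ of each block. For such a generator $y$, the left side of (4) has degree $\le l+1<k_j$. Hence $d\theta_i(K,e_j)=0$.

If also $k_{j'}\ge l+2$, it follows that $d\theta_i(e'_j,e_{j'})=t^{k_j}d\theta_i(e_j,e_{j'})$. Both sides vanish, again by degree. $\square$

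The next lemma is contained in [7] for symplectic pairs; for its first assertion in general see [4, 8].

**Lemma 2.2.** *Every eigenvalue satisfies $\Lambda d\mu=\mu\Lambda_1d\mu$. More precisely*
$$d\mu=\sum_ic_{\mu i}\,\theta_i|_{t=\mu}+(0,0,u_\mu)\tag{5}$$
*for some functions $c_{\mu i}$ and some section $u_\mu$ of $s^{n-1}J_\mu$.*

Note that $u_\mu=0$ exactly when $d\mu$ vanishes on $\mathcal A_1$.

We prove this lemma together with a formula needed later. Take a function $\varphi$, the field $Y=\Lambda_td\varphi$, and a section $v$ of $J_\mu$ with $s^{n-1}\pi v\neq0$. By (3), $\pi$ annihilates
$$[Y,s^nv]=s^n[Y,v]-ns^{n-1}Y(\mu)v.$$
The component in $J_\mu$ shows that $Y(\mu)$ vanishes at $t=\mu$. This is the first assertion. By (1) it gives (5) with $su_\mu=0$.

Set $X_\mu=\Lambda_1d\mu$. Then $\Lambda_td\mu=-sX_\mu$ and $\pi X_\mu=u_\mu$.

Let $g=\prod_\mu(t-\mu)^{\beta_\mu}$, with arbitrary exponents $\beta_\mu\ge0$, so that $\Lambda_tdg=g\sum\beta_\mu X_\mu$. Suppose $gv=\Lambda_t\alpha$ and $gv'=\Lambda_t\alpha'$. Expand (3) using $L_{gv}\alpha'=gL_v\alpha'+\alpha'(v)dg$, and divide by $g$. This gives
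$$g[v,v']+v(g)v'-v'(g)v=\Lambda_t\big(L_v\alpha'-i_{v'}d\alpha\big)+\alpha'(v)\sum_\mu\beta_\mu X_\mu.\tag{6}$$
Moreover, if $\beta_\mu\ge1$,
$$\alpha'(v)|_{t=\mu}=-\omega\big(\pi v,(g/s)\pi v'\big).\tag{7}$$
To see this, note that the left side is unchanged by each of the following operations:

- adding an element of $\operatorname{Im}\Lambda_t$ to $v$;
- adding $(\Lambda_t\eta,g\eta)$ to $(v',\alpha')$;
- adding an element of $\operatorname{Ker}\Lambda_t$ to $\alpha'$.

So we may take $v,v'\in J$ and $\alpha'=\big(0,0,-\frac{g(t)-g(R)}{t-R}v'\big)$, for which (7) is clear.

Finally take $g=s^n$ and sections $v,v'$ of $J_\mu$ with $\omega_n(v,v')\ne0$. Apply $\pi$ to (6) and keep the component in $J_\mu$. It yields $u_\mu\in s^{n-1}J_\mu$, *and lemma 2.2 is proved.*

From (5) we deduce, for any $v\in T[t]$,
$$\pi v\in s\mathcal N+\operatorname{Ker}s^{n-1}\ \Longrightarrow\ s\text{ divides }v(\mu).\tag{8}$$

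## 3. The distributions containing the secondary axis

Let $D$ be any invariant distribution. We consider the following condition.

**(A)** *If $\mu$ is critical and $b_\mu$ is not its largest size, then $d\mu$ vanishes on $\mathcal A_1$.*

For an eigenvalue with $H_\mu\ne J_\mu$, that is with $a_n\ge1$, set $\mathcal M_\mu=s^{a_n}\mathcal N+H_\mu$. By proposition 1.1(b), the elements of $U$ are divisible by $s^{a_n}$. Therefore $\pi D\subset\mathcal M_\mu$.

**Lemma 3.1.** *Condition (A) holds if and only if $\pi[v,v']\in\mathcal M_\mu$ for all such $\mu$ and all sections $v,v'$ of $D$. In particular, (A) is necessary for integrability.*

**Proof.** Comparing the summands and using the monotonicity of $a_m$ and $m-a_m$, one finds
$$\mathcal M_\mu=\bigcap_m\big(\operatorname{Ker}s^{m-a_m}+s^{a_m}\mathcal N\big),$$
where $m$ runs over the sizes. The terms with $a_m=0$ impose nothing. So fix $m$ with $a=a_m\ge1$, and put $b=m-a<n$.

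Since $v,v'$ do not depend on $t$, (8) gives $v(\mu)=v'(\mu)=0$. Write $v=x+s^ay$ and $v'=x'+s^ay'$, with $\pi x,\pi x'\in\operatorname{Ker}s^b$. By (8) again, $s$ divides $x(\mu)$ and $x'(\mu)$. Hence
$$[v,v']=[x,x']+[s^ay,x']+[v,s^ay']\equiv[x,x']\pmod{s^aT[t]}.$$

If $b=0$, then $\pi[x,x']=0$ by (3). If $b\ge1$, formulas (6) and (7) with $g=s^b$ give
$$s^b\pi[x,x']=-b\,\omega_b(\pi x,\pi x')\,u_\mu .$$
An element of $\mathcal N$ lies in $\operatorname{Ker}s^b+s^a\mathcal N$ exactly when its product by $s^b$ lies in $s^m\mathcal N$. For $m<n$ this holds here, by lemma 2.2. For $m=n$ we have $b=b_\mu$, and it holds if and only if $\omega_b(\pi x,\pi x')u_\mu=0$.

Now $\pi x,\pi x'$ have the same components in $J_{\mu,b}/sJ_{\mu,b}$ as $v,v'$. The lemma follows from (2). $\square$

For a vector $v$, let $\partial_vU_k:U_k\to S_k/U_k$ be the derivative of $U_k$ in the direction $v$. We use the same notation for other families of subspaces.

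**Proposition 3.1.** *Assume $W=0$. Then $D$ is integrable if and only if (A) holds and, for all $i$ and all $v,v'\in D$,*
$$(\partial_vU_{k_i})\,\theta_i(v')-(\partial_{v'}U_{k_i})\,\theta_i(v)=d\theta_i(v,v')\pmod{U_{k_i}}.\tag{9}$$

**Proof.** A vector $y$ belongs to $D$ if and only if $\theta_i(y)\in U_{k_i}$ for all $i$ and $\pi y$ lies in all the $\mathcal M_\mu$. For $y=[v,v']$, the first requirement is (9), by Cartan's formula. The second is (A), by lemma 3.1. $\square$

If $U=0$ as well, (9) follows from lemma 2.1(a). Thus *under (A) the distribution $\mathcal A_2\oplus H$ is integrable.*

## 4. The distributions contained in the primary axis

In this section $W\ne0$, hence $U=0$. Set $C=D\cap\mathcal A_2=\bigoplus W_{k_i}^0$. Let $g=\prod(t-\mu)^{b_\mu}$ be the minimal polynomial of $R$ on $H$, and $d$ its degree. It divides every element of $W$. Put
$$C_g=\bigoplus_i\big(S_{k_i-1}\cap g\,\mathbb C[z]\big)^0,\qquad D_H=C_g\oplus H.$$
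Then $D_H$ is the smallest invariant distribution containing $H$, and $D=C+D_H$.

**Lemma 4.1.** *(a) Let $v,X\in T$ have components $q,\tilde q$ in $Q_i$. If $gv=\Lambda_t\alpha+X$ with $\deg_t\alpha<d$, then $q(gh)=\tilde q(h)$ whenever $gh\in S_{k_i-1}$.*

*(b) A vector $v\in T$ satisfies $gv=\Lambda_t\alpha$ for some $\alpha$ with $\deg_t\alpha<d$ if and only if $v\in C_g\oplus\operatorname{Ker}g(R)$.*

**Proof.** Write $g=\sum g_jt^j$, and let $\sum\phi^jt^j$ be the component of $\alpha$ in $P_i^*[t]$, with $\phi^{-1}=\phi^d=0$. By (1),
$$g_j\,q(z^jh)=\phi^{j-1}(z^jh)-\phi^j(z^{j+1}h)+\delta_{j0}\,\tilde q(h).$$
Summing over $j=0,\dots,d$ proves (a).

Necessity in (b) follows from (a) and from $g\,\pi v=0$. For sufficiency, the component in $J$ was dealt with in the proof of (7). A component $q\in Q_i\cap C_g$ extends to a linear form on $\mathbb C[z]/(g)$. We then take $\phi(p)=q\big(p(z)\frac{g(t)-g(z)}{t-z}\big)$. $\square$

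These choices can be made differentiably. The second obstruction is the following, where $h^{(b)}$ is the $b$-th derivative of the polynomial $h$.

**(B)** *If $\mu$ is critical, then $c_{\mu i}\,h^{(b_\mu)}(\mu)=0$ for all $i$ and all $h\in W_{k_i}$.*

**Proposition 4.1.** *Assume $W\ne0$. Then $D$ is integrable if and only if (A) and (B) hold and*
$$\partial_vW=0\ \text{ for }v\in D_H,\qquad(\partial_qC)q'=(\partial_{q'}C)q\ \text{ for }q,q'\in C.\tag{10}$$

**Proof.** By lemma 3.1 we may assume (A). Then all brackets of sections of $D$ lie in $\mathcal A_2\oplus H$. We examine three kinds of brackets.

For a scalar $c$, let $\xi_i(c)\in Q_i$ be evaluation at $c$. These vector fields span $Q_i$, and $\Lambda_t\theta_i(c)=(t-c)\xi_i(c)$. For $v\in\mathcal A_1$ and a section $q$ of $Q_i$, put
$$\nabla_vq=\partial_vq+\sum_jq(\gamma_{ij}(v)\,\cdot\,).$$
Here $\partial_v$ differentiates the components of $q$, and the $j$-th term of the sum lies in $Q_j$. Extend this additively to $\mathcal A_2$. By proposition 1.1(a), $\nabla_vq\equiv\partial_vq$ modulo $C$ when $q$ is a section of $C$.

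*Brackets of $C$ with $C$.* Apply (3) to $\theta_i(c)$ and $\theta_j(c')$, and use lemma 2.1(b). After division by $(t-c)(t-c')$ we get $[q,q']=\nabla_qq'-\nabla_{q'}q$ for $q=\xi_i(c)$ and $q'=\xi_j(c')$. The same formula then holds for all sections of $\mathcal A_2$. So $[C,C]\subset D$ is the second equation in (10).

*Brackets of $D_H$ with $C$.* Let $v$ be a section of $D_H$, with $gv=\Lambda_t\alpha$ and $\deg_t\alpha<d$. By (5), $g$ is constant along $\mathcal A_2$. Hence (3), applied to $\theta_i(c)$ and $\alpha$, gives
$$g\,\big([\xi_i(c),v]+\nabla_v\xi_i(c)\big)=\Lambda_t\big(L_{\xi_i(c)}\alpha\big).$$
By lemma 4.1(b), $[v,q]-\nabla_vq$ lies in $C_g\oplus\operatorname{Ker}g(R)$ for every section $q$ of $\mathcal A_2$. It also lies in $\mathcal A_2\oplus H$, hence in $D_H$. So $[D_H,C]\subset D$ is the first equation in (10).

*Brackets of $D_H$ with $D_H$.* We may now assume (10). Then $g$ is constant along $D_H$. Indeed, a root $\mu$ of $g$ is a common root of some $W_k\ne0$. On a dense open set, its least multiplicity $e\ge1$ among the elements of $W_k$ is locally constant. Let $h$ be a section realizing this multiplicity, and let $v\in D_H$. Then $\partial_vh\in W_k$ is divisible by $s^e$, which forces $v(\mu)=0$.

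Take sections $v,v'$ of $D_H$, with $\alpha,\alpha'$ as in lemma 4.1(b). Since $sX_\mu=-\Lambda_td\mu$, formula (6) becomes
$$g[v,v']=\Lambda_t\eta+\sum_\mu\varepsilon_\mu X_\mu,\qquad\deg_t\eta<d,\quad\varepsilon_\mu=b_\mu\,\alpha'(v)|_{t=\mu}.$$
The component of $X_\mu$ in $Q_i$ is $-c_{\mu i}\,\xi_i(\mu)$. By lemma 4.1(a), $[v,v']\in D$ if and only if
$$\sum_\mu\varepsilon_\mu\,c_{\mu i}\,(h/g)(\mu)=0\qquad\text{for all }i\text{ and all }h\in W_{k_i}.$$

If $b_\mu\ge1$, then by (7) $\varepsilon_\mu$ is a non-zero multiple of $\omega_{b_\mu}$ evaluated on the components of $v,v'$ in $H_\mu$. These components can be chosen independently for the various $\mu$. By (2), the condition therefore says that $c_{\mu i}(h/g)(\mu)=0$ for each critical $\mu$. This is (B). $\square$

## 5. The integrability theorem

Propositions 1.1, 3.1 and 4.1 together give:

**Theorem 5.1.** *Near a regular point of a real $C^\infty$ or holomorphic bihamiltonian structure, let $D$ be an invariant distribution with data $(U,W,H)$.*

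*(a) If $W=0$, then $D$ is integrable if and only if (A) and (9) hold.*

*(b) If $W\ne0$, then $D$ is integrable if and only if (A), (B) and (10) hold.*

Without Kronecker blocks only (A) remains, and one recovers Kozlov's theorem [3].

Equations (9) and (10) involve the derivatives of $U$ and $W$, and this cannot be avoided. For example, when there is a single Kronecker block, every distribution containing $\mathcal A_1$ is invariant.

We call $D$ *steady* if $\partial_vU=\partial_vW=0$ for all $v\in D$. Every distribution modelled on one fixed invariant subspace is steady. So is $\operatorname{Im}(\Lambda-\mu\Lambda_1)$ for a variable eigenvalue $\mu$, by lemma 2.2.

A *string* is a maximal set of consecutive integers in $\kappa$. Through the $\theta_i$, the elements of $U_k$ are binary forms of degree $k$ on the pencil. A change of generators acts on them by a linear substitution. We say that $U$ is *principal on strings* if each string has a binary form $f$, possibly zero, such that $U_k$ consists of all the forms of degree $k$ divisible by $f$, for every $k$ in that string.

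Choosing $\Lambda_1$ generically, we may and do assume that each $U_k\ne0$ contains a polynomial of degree exactly $k$. The condition then reads $U_k=S_k\cap f\,\mathbb K[z]$ on the string.

**Theorem 5.2.** *(a) Let $D$ be a steady invariant distribution whose $U$ is principal on strings at every point. Then $D$ is integrable if and only if (A) and (B) hold. In particular it is integrable when the eigenvalues are constant, or when there are none.*

*(b) Let $D_0$ be an invariant subspace of a pair of bivectors, whose $U$ is not principal on strings. Then there are an analytic bihamiltonian structure and a non-integrable invariant distribution which, at every point, are isomorphic to the given pair and to $D_0$.*

In case (b) the constant coefficient structure gives an integrable distribution of the same type. So there the algebraic type does not decide the question, and one has to use (9).

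**Proof of (a).** If $W\neq0$, then (10) is automatic. Suppose $W=0$, so that (B) is empty. We have to show that $d\theta_i(v,v')\in U_{k_i}$ for $v,v'\in D$.

Let $l$ be the largest element of the string of $k_i$, and $f$ the polynomial of that string. For $k_j\le l$ we have $U_{k_j}\subset U_l$, so $f$ divides $\theta_j(v)$ and $\theta_j(v')$. Hence $v,v'\in K_l+fT[t]$. By lemma 2.1(c), $f$ divides $d\theta_i(v,v')$. This polynomial has degree $\le k_i$, so it belongs to $U_{k_i}$. $\square$

Part (b) is proved in the next section. Taking $U_k=0$ for $k\le l$, $U_k=S_k$ for $k>l$, and $H=J$, we obtain:

**Corollary 5.2.1.** *Let $l\in\kappa$. The sum of $\mathcal A_1$ and the Kronecker blocks of index $>l$ is integrable for all structures of the given algebraic type if and only if $l+1\notin\kappa$.*

## 6. The counter-examples

### 6.1. A construction

We use a form of the reconstruction of a bihamiltonian structure from a web [2, 8, 9]. On a manifold $N$, let $Z_1,\dots,Z_e$ be vector fields depending affinely on $t$ and independent for generic $t$. Assume $[Z_a,Z_b]=\sum C^c_{ab}Z_c$, with coefficients affine in $t$. On $N\times\mathbb K^e$, with coordinates $y_a$ on the second factor, set
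$$\{\varphi,\varphi'\}=0,\qquad\{y_a,\varphi\}=Z_a\varphi,\qquad\{y_a,y_b\}=\sum C^c_{ab}y_c,\tag{11}$$
where $\varphi,\varphi'$ are functions on $N$. The Jacobi identity follows from the commutation relations and the independence of the $Z_a$. So (11) is a pencil $\Lambda_t$. Where the $Z_a$ are independent, its kernel is their annihilator in $T^*N$.

Now let $\theta_i(t)$ be $1$-forms on $N$, polynomial of degree $k_i$ in $t$, whose coefficients together form a coframe. Assume that the system $\theta_1(t)=\dots=\theta_r(t)=0$ is integrable for every $t$. The coframe identifies each tangent space with $\bigoplus S_{k_i}$.

Take as $Z_a$ the fields $(z-t)z^j$, $0\le j<k_i$, of all the summands. Their brackets have degree $\le2$ in $t$ and vanish at $z=t$. Dividing by $z-t$ shows that the $C^c_{ab}$ are affine.

The $Z_a$ are independent for every complex $t$, and so are their leading coefficients. Thus (11) has no Jordan part, and its indices are the $k_i$. The $\theta_i$ are related to those of section 1, in both directions, by matrices with entries in $S_{k_i-k_j}$.

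Consequently the invariant distribution with constant data $U$ and $W=0$ is defined by $\theta_i(v)\in U_{k_i}$. It is integrable only if
$$d\theta_i(v,v')\in U_{k_i}\qquad\text{for all }v,v'\in\textstyle\bigoplus U_{k_j}.\tag{12}$$

A Jordan part $(J,H)$ is added by taking the product with a constant pair. So, to prove theorem 5.2(b), it suffices to show that $U$ is principal on strings whenever (12) holds for all analytic systems $(\theta_i)$ with the given indices. In the systems below, every block not mentioned is $\sum t^jdx_j$ on a separate factor.

### 6.2. The Kronecker obstruction

Let $U_k\neq0$, and let $f$, of degree $d$, be the greatest common divisor of its elements. Choose $p,\tilde p\in U_k$ with $\deg p=k$ and $\gcd(p,\tilde p)=f$. Consider their Bezoutian
$$B(x,t)=\frac{p(x)\tilde p(t)-\tilde p(x)p(t)}{x-t}.$$
It equals $f(x)f(t)$ times the Bezoutian of $p/f$ and $\tilde p/f$. The coefficient matrix of the latter is invertible, since these two polynomials are coprime. Therefore *the polynomials $B(x,\cdot)$, $x\in\mathbb K$, span $fS_{k-d-1}$.*

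**1)** On the set of points of $\mathbb K^{k+1}$ with distinct coordinates $x_0,\dots,x_k$, take
$$\theta(t)=P(t)\sum_j\frac{\lambda_j\,dx_j}{t-x_j},\qquad P(t)=\prod_j(t-x_j),$$
where the $\lambda_j$ are non-zero constants. This web is of the kind considered in [8, sub-section 1.2].

Since $\theta(x_j)=\lambda_jP'(x_j)dx_j$, the coefficients of $\theta$ form a coframe. Since $\theta/P$ is closed, $d\theta=-\sum_jdx_j\wedge\theta/(t-x_j)$, and $\theta$ is integrable. For the vectors $v,v'$ corresponding to $p,\tilde p$ we get
$$d\theta(v,v')=\sum_j\frac{B(x_j,t)}{\lambda_jP'(x_j)}.$$
The $\lambda_j$ and $x_j$ are arbitrary, so (12) gives $fS_{k-d-1}\subset U_k$. As $p\in U_k$ has degree $k$, we conclude that $U_k=fS_{k-d}$.

**2)** Suppose that $k-1\in\kappa$ too, and fix $a\in\mathbb K$. Take
$$\theta(t)=\sum_{j=0}^kt^jdx_j,\qquad\tilde\theta(t)=\sum_{j=0}^{k-1}t^jd\tilde x_j+\sigma(t).$$
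Here $\sigma(t)$ is a $1$-form in the variables $x$, of degree $\le k-1$ in $t$, whose differential is the constant coefficient form $\theta(a)\wedge\theta(t)/(a-t)$.

This system is integrable for every $t$, and $d\tilde\theta(v,v')=B(a,t)$. So (12) gives $fS_{k-d-1}\subset U_{k-1}$. The opposite inclusion holds because $U_{k-1}\subset U_k\cap S_{k-1}$.

Now descend from the top of each string, noting that $U_k=0$ forces all the lower spaces to vanish. It follows that $U$ is principal on strings, *and theorem 5.2 is proved.*

### 6.3. The mixed obstruction

Condition (A) can fail for symplectic pairs [3]. We finish with a structure of dimension seven for which only (B) fails.

On an open set of $\mathbb K^4$, with coordinates $x_0,\dots,x_3$, let $\mu$ be a simple root of $x_0+x_1t+x_2t^2$, and put $\Delta=x_1+2x_2\mu$. Take
$$Z_0=\partial_{x_1}-t\,\partial_{x_0},\qquad Z_1=\partial_{x_2}-t\,\partial_{x_1},\qquad Z_2=(\mu-t)\,\partial_{x_3}.$$
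Then $[Z_0,Z_1]=0$ and $[Z_j,Z_2]=-\mu^j\Delta^{-1}Z_2$ for $j=0,1$. So (11) defines a pencil.

For $t\ne\mu$ its kernel is spanned by $\theta(t)=dx_0+t\,dx_1+t^2dx_2$. For $t=\mu$ it is spanned by
$$\theta(\mu),\qquad dx_3,\qquad dy_2+y_2\Delta^{-1}(dx_1+2\mu\,dx_2).$$
Thus there is one Kronecker block, of index $2$, and $J$ has dimension two and eigenvalue $\mu$. Moreover $d\mu=-\Delta^{-1}\theta(\mu)$.

The invariant distribution $D=\Lambda_1\big(\operatorname{Ker}(\Lambda-\mu\Lambda_1)\big)$ has $U=0$, $W_2=\mathbb K(z-\mu)$ and $H=J$. It is steady and satisfies (A), but not (B). Explicitly, it is spanned by
$$\partial_{y_0}+\mu\,\partial_{y_1},\qquad\partial_{y_2},\qquad\partial_{x_3}-y_2\Delta^{-1}\partial_{y_1},$$
and the bracket of the last two fields is $-\Delta^{-1}\partial_{y_1}\notin D$.

For a symplectic pair, the eigendistribution of an eigenvalue with $\dim J_\mu=2$ is always integrable. The example shows that *this is no longer true in the presence of a Kronecker block.*
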